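\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Sym{\mathrm{S}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathcal{C}}
\newcommand\one{\mathbf{1}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\Var{\mathrm{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The least and the typical number of symmetries\\ of a regular bipartite multigraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,l)$-bipartite graph is an $l$-regular bipartite multigraph with $k$ black and $k$ white vertices. Cameron, del Valle and Roney-Dougal found the least order $\chi(k,l)$ of its automorphism group for $k\geq8$, and bounded the typical order when $k$ is fixed and $l$ is large. We remove both restrictions. We determine $\chi(k,l)$ for all $k,l\geq2$. For all $k,l\geq3$ we show that the proportion of these graphs with an automorphism that moves a vertex is $\Theta\bigl(k^2/\binom{k+l-1}{l}\bigr)$, and we find the leading constant as $k\to\infty$. We also find the limiting distribution of the logarithm of the order of the automorphism group. It is governed by the entropy of a random doubly stochastic matrix when $k$ is fixed, by a Poisson variable when $l\geq3$ is fixed, and is normal whenever $k$ and $l$ both grow, at arbitrary rates.
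\end{abstract}

\section{Introduction}

Any finite group can be realised as the automorphism group of a graph~\cite{frucht}, yet a typical graph has no symmetry at all~\cite{ER}. The second statement persists for regular graphs, by work of Bollob\'as~\cite{boll}, McKay and Wormald~\cite{MW}, and Kim, Sudakov and Vu~\cite{KSV}. Multigraphs are different, because parallel edges can always be permuted. One then asks how small the automorphism group can be, whether it usually moves any vertex, and how large it usually is. We answer these questions for regular bipartite multigraphs.

Let $k,l\geq2$. A \emph{$(k,l)$-bipartite graph} $\Gamma$ is an $l$-regular bipartite multigraph whose two classes have size $k$ and are coloured black and white. Automorphisms act on both vertices and edges, and preserve the colours. We write $\Aut_V(\Gamma)$ for the group that $\Aut(\Gamma)$ induces on the vertices. The groups $\Aut(\Gamma)$ are the stabilisers in $\Sym_{kl}$ of ordered pairs of partitions of a $kl$-set into $k$ parts of size $l$. Their greatest order is therefore $\mu(k,l)=k!\,l!^k$. Let $\chi(k,l)$ be their least order.

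Cameron, del Valle and Roney-Dougal~\cite[Theorem 1.1]{CVR} determined $\chi(k,l)$ for $k\geq8$, building on work of James~\cite{james}. Our first result completes the determination. To state it, write $l=qk+r$ with $0\leq r<k$, and put
\[
\beta=(q+1)!^{rk}\,q!^{k^2-rk},\qquad a=\frac{q+2}{q+1},\qquad b=\frac{q+1}{q},\qquad c=\frac{q+1}{q-1},
\]
where a fraction with non-positive denominator is read as $\infty$. In this notation, the result of~\cite{CVR} is that for $k\geq8$ and $l\geq3$ the ratio $\chi(k,l)/\beta$ equals $b^k$, $b^{\lceil k/2\rceil}$, $b$, $a$, $a^{\lceil k/2\rceil}$ for $r=0,1,2,k-2,k-1$ respectively, and equals $1$ otherwise.

\begin{theorem}\label{thmmin}
For every $k\geq2$ we have $\chi(k,2)=2k$. For $2\leq k\leq7$ and $l\geq3$, the ratio $\chi(k,l)/\beta$ is as follows.
\[
\begin{array}{c|ccccccc}
 &r=0&r=1&r=2&r=3&r=4&r=5&r=6\\\hline
k=2&\min(4,2b^2)&2\\
k=3&\min(2b^2,a^2b^4c)&ab^2&a^2b\\
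k=4&\min(3b^3,ab^5)&ab^2&a^2b&a^3\\
k=5&b^5&b^3&\min(2b,a^2b)&\min(2a,a^3)&a^3\\
k=6&b^6&b^3&b^2&a&a^2&a^3\\
k=7&b^7&b^4&b&a&a&a&a^4
\end{array}
\]
\end{theorem}

We turn to the generic situation. A \emph{uniformly chosen} $(k,l)$-bipartite graph is uniform among isomorphism classes. By~\cite[Theorem 1.2]{CVR}, if $k$ is fixed and $l\to\infty$ then asymptotically almost surely $|\Aut(\Gamma)|\leq l!^k/l^{(k-1)^2-\epsilon}$, and $\Aut_V(\Gamma)=1$ provided that $k\geq3$. We first give the sharp form of the latter statement, for all values of the parameters. Let $H_k(l)$ be the number of $k\times k$ non-negative integer matrices with all line sums $l$, and put
\[
M=\binom{k+l-1}{l}.
\]

\begin{theorem}\label{thmvert}
Let $k,l\geq3$ and let $\Gamma$ be a uniformly chosen $(k,l)$-bipartite graph.
\begin{itemize}
\item[(i)] There are absolute constants $c_1,c_2>0$ such that
$c_1k^2/M\leq\Prob(\Aut_V(\Gamma)\neq1)\leq c_2k^2/M$.
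\item[(ii)] As $k\to\infty$, uniformly in $l$, we have
$\Prob(\Aut_V(\Gamma)\neq1)\sim2(1-1/l)^l\,k^2/M$.
\item[(iii)] The number of $(k,l)$-bipartite graphs is $(1+O(k^2/M))H_k(l)/k!^2$.
\end{itemize}
\end{theorem}

In particular, $\Aut_V(\Gamma)=1$ asymptotically almost surely whenever $k+l\to\infty$ with $k,l\geq3$. This range is best possible, since $\Aut_V(\Gamma)$ is never trivial if $k=2$ or $l=2$. Part (iii) estimates the rank of $\Sym_{kl}$ acting on uniform partitions.

Our last result replaces the upper bound on $|\Aut(\Gamma)|$ by a limit law. Let $Y$ and $Y'$ be independent geometric random variables on $\{0,1,2,\dots\}$ with mean $l/k$, and define
\[
m=k^2\,\E\log Y!-2k\,\Cov\bigl(Y,\log(1+Y+Y')\bigr),\qquad
s^2=k^2\Bigl(\Var(\log Y!)-\frac{\Cov(Y,\log Y!)^2}{\Var\,Y}\Bigr).
\]

\begin{theorem}\label{thmlaw}
Let $\Gamma$ be a uniformly chosen $(k,l)$-bipartite graph.
\begin{itemize}
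\item[(i)] If $k\geq2$ is fixed and $l\to\infty$, then $l^{-1}\log(\mu(k,l)/|\Aut(\Gamma)|)$ converges in distribution to $-\sum_{i,j}D_{ij}\log D_{ij}$, where $D$ is uniform on the polytope of $k\times k$ doubly stochastic matrices.
\item[(ii)] If $l\geq3$ is fixed and $k\to\infty$, then asymptotically almost surely $\Aut(\Gamma)$ is an elementary abelian $2$-group, and its rank converges in distribution to a Poisson variable of mean $(l-1)^2$.
\item[(iii)] If $k\to\infty$ and $l\to\infty$, at arbitrary rates, then $s=\Theta(l)$ and $(\log|\Aut(\Gamma)|-m)/s$ converges in distribution to a standard normal variable.
\end{itemize}
\end{theorem}

Every sequence of parameters with $l\geq3$ and $k+l\to\infty$ has a subsequence of one of these three kinds; for $l=2$ see Remark~\ref{ltwo}. The limit in (i) is almost surely positive, so the saving over $\mu(k,l)$ is exponential in $l$ rather than polynomial.

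The main difficulty lies in the case where $k$ and $l$ both grow. The asymptotic formulae for $H_k(l)$ of Greenhill and McKay~\cite{GM} and of Canfield and McKay~\cite{CM} apply when $l=o(\sqrt k)$ and when $l\geq Ck/\log k$, respectively. When $l/k$ is constant, Dittmer, Lyu and Pak~\cite{DLP} showed that a few entries of a random matrix are nearly independent and geometric, and Wu~\cite{wu} bounded the density of a few rows using~\cite{CM}. Both follow work of Chatterjee, Diaconis and Sly~\cite{CDS} on doubly stochastic matrices. We obtain estimates of this kind at every density, without finding or using a formula for $H_k(l)$. Instead we compare the numbers of matrices with neighbouring margins, an idea used in another form by Liebenau and Wormald~\cite{LW}. The normal limit then comes from Stein's method, applied to an exact switching identity. The arguments for fixed $k$ or fixed $l$ use standard methods.

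Section~\ref{prelim} collects notation and quoted results, and Section~\ref{minaut} proves Theorem~\ref{thmmin}. In Section~\ref{rows} we study the rows of a random matrix. Theorems~\ref{thmvert} and~\ref{thmlaw} are proved in Sections~\ref{asym} and~\ref{fluct}.

\section{Preliminaries}\label{prelim}

We use the dictionary of~\cite[Section 2]{CVR}. A \emph{$(k,l)$-intersection matrix} is a $k\times k$ non-negative integer matrix with all line sums $l$. The group $K=\Sym_k\times\Sym_k$ acts on $k\times k$ matrices by permuting rows and columns, and its orbits on intersection matrices are the $(k,l)$-bipartite graphs. If $\Gamma$ has matrix $N=(n_{ij})$ with stabiliser $K_N$, then $\Aut_V(\Gamma)\cong K_N$, the automorphisms fixing every vertex form the group $\prod\Sym_{n_{ij}}$, and
\begin{equation}\label{aut}
|\Aut(\Gamma)|=|K_N|\prod_{i,j}n_{ij}!.
\end{equation}
We call a matrix \emph{rigid} if its stabiliser in $K$ is trivial. We write $J$ for the all-one matrix, $\one$ for the all-one vector, and $(x)_j$ for a falling factorial. The letter $C$ denotes a constant whose value may change from line to line, and $A\gg B$ means $B=O(A)$.

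Throughout, $X$ is a uniformly chosen $(k,l)$-intersection matrix, with rows $R_1,\dots,R_k$. A \emph{swap} is an element of $K$ that exchanges two rows, or two columns, and moves nothing else. Let $\tau$ be the number of swaps in $K_X$, and let $\omega=|K_X|-1-\tau$. Note that $\E\tau=k(k-1)\Prob(R_1=R_2)$.

\begin{lemma}\label{transfer}
The number of $(k,l)$-bipartite graphs is $H_k(l)\,\E|K_X|/k!^2$, and a uniformly chosen one satisfies
\[
\frac{2\,\E\tau}{\E|K_X|}\leq\Prob(\Aut_V(\Gamma)\neq1)\leq\frac{2\,\E\tau+2\,\E\omega}{\E|K_X|}.
\]
If $\E|K_X|\to1$, then the total variation distance between $\Gamma$ and the graph of $X$ tends to $0$.
\end{lemma}
\begin{proof}
The orbit of $N$ has size $k!^2/|K_N|$. This gives the count, and shows that the law of $\Gamma$ is that of the graph of $X$ reweighted by $|K_X|/\E|K_X|$. The last claim follows, as $|K_X|\geq1$. A product of two distinct swaps is neither a swap nor the identity, so $\tau\leq\omega+1$. Hence $2\tau\leq|K_X|\leq2\tau+2\omega$ whenever $K_X\neq1$, which gives the inequalities.
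\end{proof}

We shall use three known results.

\begin{theorem}[\cite{stanley}]\label{stanley}
For fixed $k$, the function $H_k(l)$ is a polynomial in $l$ of degree $(k-1)^2$.
\end{theorem}

\begin{theorem}[\cite{james}; see also {\cite[Theorem 1.1]{MS}}]\label{james}
If $(k,r)$ is $(6,3)$, $(7,3)$ or $(7,4)$, then no $(k,r)$-intersection matrix with entries in $\{0,1\}$ is rigid. Equivalently, $\Sym_{kr}$ has no base of size two in its action on partitions into $k$ parts of size $r$.
\end{theorem}

\begin{theorem}[\cite{BBK}; see also {\cite[Theorem 1.3]{GM}}]\label{bbk}
Suppose that the non-negative integers $r_i$ and $c_j$ are bounded and that $\sum r_i=\sum c_j=z\to\infty$. The number of non-negative integer matrices with row sums $r_i$ and column sums $c_j$ is
\[
\frac{z!}{\prod r_i!\prod c_j!}\exp\Bigl(\frac{\sum_i(r_i)_2\sum_j(c_j)_2}{2z^2}+o(1)\Bigr).
\]
\end{theorem}

\section{Minimising the number of automorphisms}\label{minaut}

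Let $N$ be a $(k,l)$-intersection matrix and put $B=N-qJ$, so that $B$ has line sums $r$. Set $w(x)=(q+x)!/(q!\,(q+1)^x)$ for $x\geq-q$, and $w(x)=\infty$ otherwise. The \emph{weight} of a matrix or row is the product of the values of $w$ on its entries. The \emph{cost} of $B$ is $|K_B|$ times its weight. By~\eqref{aut}, $\chi(k,l)/\beta$ is the least cost of an integer matrix with line sums $r$.

The function $w$ is log-convex, with $w(0)=w(1)=1$, $w(2)=a$, $w(-1)=b$ and $w(-2)=bc$. Define the \emph{type} of $B$ to be $(e,n)$, where $e=\sum\max(b_{ij}-1,0)$ and $n=\sum\max(-b_{ij},0)$. The weight is then at least $a^eb^n$, with equality if all entries lie in $[-1,2]$. The matrix $J-B$ has line sums $k-r$, type $(n,e)$ and the same stabiliser as $B$. We always have $a\leq2$ and $a<b$. For $q\geq1$ we also have $b\leq2$, $b<a^2$ and $b^2<c$.

We view $B$ as a bipartite multigraph with $|b_{ij}|$ edges, all of the sign of $b_{ij}$, between row $i$ and column $j$. It has $n$ negative edges.

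If $k=2$ then $|K_B|=4$ when all entries are equal and $|K_B|=2$ otherwise. This gives the first row of the table, and also $\chi(2,2)=4$. For the rest of the section, $k,l\geq3$. Thus $q\geq1$ whenever $r\leq2$.

\begin{proposition}\label{r0}
Theorem~\ref{thmmin} holds when $r=0$ and $3\leq k\leq6$.
\end{proposition}
\begin{proof}
Each vertex lies on equally many positive and negative edges. So $n\neq1$, and there are at least $k-n$ zero rows and at least $k-n$ zero columns. If all non-zero lines have degree $2$, then they form cycles with alternating signs; these can be rotated, so $B$ is not rigid.

\medskip\noindent\textbf{Case $k\geq5$.} If $n\leq k-2$ then $|K_B|\geq(k-n)!^2\geq2^{k-n}$. If $n=k-1$ then $B$ has two zero rows, or two zero columns, or consists of cycles and isolated vertices; so $|K_B|\geq2$. In all cases the cost is at least $b^k$. For equality, take alternating cycles of lengths $4$ and $2k-4$ sharing one row, together with a zero row. This matrix is rigid.

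\medskip\noindent\textbf{Case $k=4$.} If $n=0$ or $n=2$, the cost is $576$ or $8b^2$, and so exceeds $3b^3$. If $n=3$ then $B$ is an alternating hexagon, of cost $3b^3$, because $n$ is even when there are only two non-zero rows or columns. Let $n\geq4$. A non-rigid matrix costs at least $2b^4$, which is at least $3b^3$ for $q\leq2$ and at least $ab^5$ for $q\geq2$. The weight is at least $ab^5$ unless $n=4$, or $n=5$ and all entries lie in $\{0,\pm1\}$. We show that in these two cases $B$ is not rigid. We may assume that it has at most one zero row and at most one zero column.

Suppose that $n=4$. If there are a zero row and a zero column, then the rest of $B$ is, up to sign and order, the non-rigid matrix with rows $(2,-1,-1)$, $(-1,1,0)$, $(-1,0,1)$. Otherwise either all degrees are $2$, or $B$ consists of two alternating $4$-cycles sharing a vertex, and these can be exchanged. Now suppose that $n=5$ and the entries lie in $\{0,\pm1\}$. Then one row and one column have degree $4$, and are joined by an edge and three alternating paths of length $3$. Two of these paths have the same signs and can be exchanged.

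The cost $ab^5$ is attained by the rigid matrix
\[
\begin{pmatrix}2&-1&-1&0\\-1&1&0&0\\-1&0&0&1\\0&0&1&-1\end{pmatrix}.
\]

\medskip\noindent\textbf{Case $k=3$.} The zero matrix costs $36$. Any other non-rigid matrix costs at least $2b^2$, with equality for an alternating $4$-cycle. Let $B$ be rigid. Then no row is a permutation of another. Indeed, since the three rows sum to zero, if the permutation is trivial or a transposition then it fixes the third row, and if it is a $3$-cycle then $B$ is a circulant.

Up to order, a non-zero row is $(1,0,-1)$, $(2,-1,-1)$ or $(1,1,-2)$, with weights $b<ab^2<bc$, or else has weight at least $abc$. The three listed rows cannot all occur, since the last two have sum divisible by $3$ in any order. So if no row is zero, the weight is at least $b\cdot ab^2\cdot abc=a^2b^4c$. If the rows are $R$, $-R$ and $0$, then the entries of $R$ are distinct and are not $1,0,-1$. The weight is then at least $(abc)^2\geq a^2b^4c$. The rows $(1,-1,0)$, $(-1,-1,2)$, $(0,2,-2)$ give a rigid matrix of weight $a^2b^4c$.
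\end{proof}

\begin{proposition}\label{r1}
Theorem~\ref{thmmin} holds when $r\in\{1,k-1\}$ and $3\leq k\leq6$.
\end{proposition}
\begin{proof}
Let $A$ have line sums $1$ and type $(e,n)$, and let $B$ be $A$ or $J-A$. The cost is at least $|K_A|a^eb^n$ for $r=1$, and at least $|K_A|b^ea^n$ for $r=k-1$. A line with no negative entry is a leaf of the graph. If $n=0$ then $|K_A|=k!$. If $n=1$ then each end of the negative edge is adjacent to two leaves, so $|K_A|\geq4$. We need three further observations.

If $k=3$, $e=0$ and $n\geq2$, then $A=J-2I$ up to order, so $|K_A|=6$.

If $k=4$ and $(e,n)=(0,2)$, then $A$ is not rigid. For otherwise no vertex is adjacent to two leaves. The non-leaves then span the submatrix $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$ and each is adjacent to one leaf, so the symmetry of this submatrix extends to $A$.

If $k\geq5$ and $n=2$, then $A$ is not rigid. For otherwise no vertex is adjacent to two leaves, and at most one edge joins two leaves. There are at least $k-2$ leaf columns and at most two non-leaf rows, and vice versa. So $k=5$, and there are two non-leaves in each class, each adjacent to exactly one leaf. They span a non-zero $2\times2$ submatrix with line sums $0$, whose symmetry again extends to $A$.

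We obtain the following lower bounds for the cost.
\[
\begin{array}{c|cc}
&r=1&r=k-1\\\hline
k=3&\min(6,4b,ab^2)=ab^2&\min(6,4a,a^2b)=a^2b\\
k=4&\min(24,4b,2b^2,ab^2,b^3)=ab^2&\min(24,4a,2a^2,a^2b,a^3)=a^3\\
k=5,6&\min(120,4b,2b^2,b^3)=b^3&\min(120,4a,2a^2,a^3)=a^3
\end{array}
\]
The matrices
\[
\begin{pmatrix}-1&2&0\\1&-1&1\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}-1&0&1&1\\1&-1&1&0\\1&1&-1&0\\0&1&0&0\end{pmatrix},\qquad
\begin{pmatrix}-1&1&1&0&0\\1&-1&0&1&0\\0&1&-1&0&1\\1&0&0&0&0\\0&0&1&0&0\end{pmatrix}
\]
have types $(1,2)$, $(0,3)$ and $(0,3)$; the last follows the pattern of~\cite[Lemma 3.7]{CVR}. They are rigid and connected, so they stay rigid when an isolated edge is added. These choices of $A$ attain all the bounds.
\end{proof}

Below we record a non-negative matrix by listing, for each row, the columns that it meets, with multiplicity. For example, $112$ stands for the row $(2,1,0,\dots,0)$.

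\begin{proposition}\label{r2}
Theorem~\ref{thmmin} holds when $r\in\{2,k-2\}$ and $4\leq k\leq6$.
\end{proposition}
\begin{proof}
Let $A$ have line sums $2$ and type $(e,n)$, and let $B$ be $A$ or $J-A$. If $n=0$ then $A$ is a union of cycles and double edges. A cycle of length $2j\geq4$ has $2j$ colour-preserving automorphisms, so $|K_A|\geq6$.

Next, if $n=1$ and $e\leq1$ then $A$ is not rigid. Indeed, in the graph of the $2k+1$ positive edges, the ends of the negative edge are non-adjacent and have degree $3$, and all other degrees are $2$. There are two possibilities. The two ends may lie on disjoint cycles joined by a path; then one of these cycles is not a double edge, and can be reflected. Otherwise they are joined by three paths of odd length at least $3$; two of these have equal length, because $3+5+7>2k+1$.

Finally, if $k=5$ and $(e,n)=(0,2)$ then $A$ is not rigid. Here $P=J-A$ is non-negative with line sums $3$. If $P$ has an entry $3$, then the rest of $P$ is $J-I$ up to order. Otherwise we may take $p_{11}=p_{22}=2$, with all other entries in $\{0,1\}$. If $P$ is rigid, then at most one of its last three rows is $(0,0,1,1,1)$, and likewise for columns. This forces $p_{12}=p_{21}=0$ and, after reordering, $p_{31}=p_{42}=p_{13}=p_{24}=1$. Both ways of completing $P$ are invariant under $(1\,2)(3\,4)$ applied to rows and columns.

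We can now bound the cost. For $k=4$, both $B$ and $J-B$ have line sums $2$, so the cost is at least $\min(6,2ab,a^2b)=a^2b$. For $k=5$ it is at least $\min(2b,a^2b)$ when $r=2$, and at least $\min(2a,a^3)$ when $r=3$. For $k=6$ it is at least $\min(6,2b,a^2b,b^2)=b^2$ when $r=2$, and at least $\min(6,2a,ab^2,a^2)=a^2$ when $r=4$.

These bounds are attained as follows.
\begin{itemize}
\item For $k=4,5$, join the ends of a negative edge by a path of length $2k-3$, and attach a pendant double edge to each end. This is rigid, of type $(2,1)$.
\item For $k=5$, join the ends of a negative edge by paths of lengths $3,3,5$. This has type $(0,1)$ and a stabiliser of order $2$.
\item For $k=5$ and $r=3$, the rows $112,224,345,134,355$ give a rigid matrix $B$ of weight $a^3$.
\item For $k=6$, take rows $u_1,u_2$ and columns $v_1,v_2$, with negative edges $u_1v_1$ and $u_2v_2$. Join the pairs $u_1u_2$, $v_1v_2$, $u_1v_2$, $u_2v_1$, $u_1v_1$, $u_2v_2$ by paths of lengths $2,2,1,3,3,3$. This is rigid, of type $(0,2)$.\qedhere
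\end{itemize}
\end{proof}

\begin{proposition}\label{r3}
If $(k,r)$ is $(6,3)$, $(7,3)$ or $(7,4)$, then $\chi(k,l)=a\beta$.
\end{proposition}
\begin{proof}
By Theorem~\ref{james}, a matrix of type $(0,0)$ costs at least $2\geq a$. Any other matrix has weight at least $a$. The following three matrices have weight $a$:
\begin{gather*}
166,\ 236,\ 234,\ 345,\ 145,\ 125;\qquad 677,\ 167,\ 236,\ 234,\ 345,\ 145,\ 125;\\
1123,\ 1245,\ 1467,\ 2346,\ 2567,\ 3457,\ 3567.
\end{gather*}
Their rows are distinct, so it suffices to show that every automorphism fixes all columns. In the first two, starting from the entry $2$, we see that it fixes column $1$, the columns after $5$, and the set $\{2,3\}$. It therefore fixes the row $125$, and hence every column. In the third, it fixes column $1$ and the set $\{2,3\}$. It therefore fixes the rows $1245$, $1467$ and $2346$, and hence every column.
\end{proof}

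\begin{proof}[Proof of Theorem~\ref{thmmin}]
The value of $\chi(k,2)$ for $k\geq3$ is~\cite[Proposition 3.1]{CVR}. The entries with $k=7$ and $r\notin\{3,4\}$ are~\cite[Propositions 3.4, 3.6 and 3.8]{CVR}, which are proved there for $k\geq7$. All other entries have been established above.
\end{proof}

\section{Rows of a random intersection matrix}\label{rows}

In this section $k,l\to\infty$ along an arbitrary sequence. The auxiliary data in each statement may vary arbitrarily along the sequence, so all estimates are uniform. Put
\[
\lambda=l/k,\qquad\Lambda=1+\lambda,\qquad p=\lambda/\Lambda,\qquad v=\lambda\Lambda,\qquad\sigma^2=kv=l+l^2/k.
\]
Then $Y$ has variance $v$ and distribution $\pi(x)=(1-p)p^x$. Note that $l=kp\Lambda$ and $\sigma^2=kp\Lambda^2$, and that $kp=kl/(k+l)\to\infty$. Hence $\Lambda=o(\sigma)$ and $\sigma=o(l)$.

A \emph{random composition} of $l$ into $k$ parts is a uniformly chosen vector $R=(R(1),\dots,R(k))$ of non-negative integers with sum $l$. There are $M$ such vectors. Our aim is to compare the rows of $X$ with independent random compositions.

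\begin{lemma}\label{comp}
Let $R$ be a random composition of $l$ into $k$ parts.
\begin{itemize}
\item[(i)] The joint law of any $\lceil k/2\rceil$ coordinates of $R$ is at most $O(1)$ times that of independent copies of $Y$.
\item[(ii)] If $t$ is fixed and $x_1,\dots,x_t=O(\Lambda)$, then $\Prob(R(j)=x_j\text{ for }j\leq t)\sim\prod\pi(x_j)$.
\item[(iii)] If $R'$ and $R''$ are independent random compositions of integers asymptotic to $l$ into $k'\sim k$ parts, then in probability
\[
\|R'\|_\infty=o(\sigma),\qquad\|R'\|_2^2=\sigma^2+k\lambda^2+o(\sigma^2),\qquad\langle R',R''\rangle=k\lambda^2+o(\sigma^2).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Sigma_j$ be a sum of $j$ independent copies of $Y$. Then $R$ has the law of $k$ such copies conditioned on $\Sigma_k=l$. Stirling's formula gives $\Prob(\Sigma_k=l)\sim(2\pi\sigma^2)^{-1/2}$. For $j=\lfloor k/2\rfloor$, the characteristic function of $\Sigma_j$ has modulus
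\[
(1+4v\sin^2(\theta/2))^{-j/2}\leq(1+2jv\sin^2(\theta/2))^{-1},
\]
so $\max_x\Prob(\Sigma_j=x)=O(1/\sigma)$. This proves (i).

With $x=\sum x_j$, the probability in (ii) is $(l)_x(k-1)_t/(k+l-1)_{x+t}$. For $i<x$ we have $(l-i)/(k+l-1-i)=p(1+O(1/l))$, and $x=o(l)$. The remaining factor is asymptotic to $(1-p)^t$.

For (iii), split the coordinates into two halves and use (i) to replace them by independent geometric variables. Since $k\,\E Y^4=O(kp\Lambda^4)=o(\sigma^4)$, the claims follow from the inequalities of Markov and Chebyshev.
\end{proof}

Call a non-negative integer vector $S$ \emph{tame} if $\|S\|_1=O(l)$, $\|S\|_2=O(\sigma)$ and $\|S\|_\infty=o(\sigma)$. By Lemma~\ref{comp}(iii), a sum of boundedly many random compositions of integers in $[l/2,2l]$ into $k'\sim k$ parts is tame with probability $1-o(1)$.

The next lemma concerns matrices with two columns.

\begin{lemma}\label{twocol}
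Let $z_1,z_2,\dots$ be at most $k$ non-negative integers with sum $L=\Theta(l)$. For $y\in L/2+\Z$, let $u(y)$ be the probability that a sum of independent uniform variables on the sets $\{0,\dots,z_i\}$ equals $L/2+y$. Suppose that $1\leq y=o(\sigma)$, and put $\eta=1-u(y)/u(y-1)$. Then
\[
0\leq\eta=O(1/l+y/\sigma^2).
\]
If also $\max z_i=o(\sigma)$ and $\sum z_i(z_i+2)\sim6\sigma^2$, then $\eta\sim(2y-1)/\sigma^2$.
\end{lemma}
\begin{proof}
The sequence $u$ is even and log-concave, being a convolution of such sequences, so $\eta\geq0$. Order the $z_i$ so that $z_1\geq z_2\geq\cdots$.

Suppose first that $z_1\geq L/8$, so that $\max u\leq8/L$. By log-concavity, the mass of $[y,\infty)$ is at most $u(y)/\eta$. Hence $1\leq(8/L)(2y+2/\eta)$. Since $y=o(l)$, we get $\eta=O(1/l)$.

Now suppose that $z_1<L/8$, so that $\sum_{i\geq5}z_i>L/2$. Then
\[
Z:=\sum_iz_i^2\geq\sum_{i\geq5}z_i^2\geq\max(L/2,L^2/4k)\gg\sigma^2.
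\]
The variance of $u$ is $V=\sum z_i(z_i+2)/12=\Theta(Z)$. Its characteristic function $\varphi(\theta)$ is the product of the factors $\sin((z_i+1)\theta/2)/((z_i+1)\sin(\theta/2))$. For $|\theta|\leq\pi$, the $i$th factor has modulus at most $(1+\epsilon z_i^2\theta^2)^{-1/2}$, where $\epsilon>0$ is an absolute constant. By concavity of the logarithm, if non-negative numbers $x_i$ with sum $x$ are each at most $x/4$, then $\prod(1+x_i)\geq(1+x/4)^4$. So if $z_1^2\leq Z/4$ then
\begin{equation}\label{phi}
|\varphi(\theta)|\leq(1+\epsilon Z\theta^2/4)^{-2}.
\end{equation}
If $z_1^2>Z/4$, we treat the first factor separately and decrease $z_2,z_3,z_4$ to $z_5$ in the bounds for the others. This gives $|\varphi(\theta)|=O\bigl(Z^{-1/2}|\theta|^{-1}(1+\sigma^2\theta^2)^{-2}\bigr)$. In both cases
\begin{equation}\label{udiff}
u(y-1)-u(y)=\frac1\pi\int_{-\pi}^{\pi}\sin\bigl((y-\tfrac12)\theta\bigr)\sin(\theta/2)\,\varphi(\theta)\,d\theta=O\Bigl(\frac{y}{\sigma^2\sqrt Z}\Bigr).
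\end{equation}
Chebyshev's inequality gives $\max u\gg Z^{-1/2}$. Summing~\eqref{udiff} outwards from the centre and using $y=o(\sigma)$, we find that $u(y-1)\sim\max u$. Hence $\eta=O(y/\sigma^2)$.

Under the additional hypotheses, $V\sim\sigma^2/2$, the bound~\eqref{phi} holds, and $\varphi(\theta/\sqrt V)\to e^{-\theta^2/2}$. By dominated convergence, $u(y-1)\sim(2\pi V)^{-1/2}$ and the middle expression in~\eqref{udiff} is asymptotic to $(y-\frac12)V^{-1}(2\pi V)^{-1/2}$. The last claim follows.
\end{proof}

Fix a list of at most $k$ row sums, and let $T(c)$ be the number of non-negative integer matrices with these row sums and with vector of column sums $c$. Call $c$ \emph{balanced} if its entries differ by at most $1$. Let $T^*$ be the common value of $T$ on balanced vectors of the given length and the correct total. The inequality $T\leq T^*$ below is known~\cite{barv,wu}; what we need is the reverse estimate.

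\begin{lemma}\label{balance}
We have $T(c)\leq T^*$ for every $c$. If $c=c^*-S$ has the correct total, where $c^*$ is balanced with entries in $[l/3,l]$ and $S$ is tame, then $T(c)\gg T^*$.
\end{lemma}
\begin{proof}
While $c$ is not balanced, move one unit from a largest entry to a smallest. Consider a step from $c$ to $c'$, say from the first entry to the second, and put $y=(c_1-c_2)/2\geq1$. Take a uniformly chosen matrix with column sums $c'$, and let $z_i$ be the sum of the first two entries of row $i$. Conditioning on the other columns gives
\begin{equation}\label{ratio}
T(c)/T(c')=1-\E\eta,
\end{equation}
with $\eta$ as in Lemma~\ref{twocol}. Since $\eta\geq0$ for every $y\geq1$, the first claim follows.

Now let $c=c^*-S$. Removing units one at a time from largest entries of $c^*$ gives a balanced vector $c^\circ=c^*-S^\circ$ with $S^\circ\geq0$ and $\|S^\circ\|_1=\|S\|_1$. Let $h$ be the least entry of $c^\circ$. Each step decreases $\sum_j\operatorname{dist}(c_j,\{h,h+1\})$, so there are at most $\|c-c^\circ\|_1=O(l)$ steps. Each step decreases $\|c\|_2^2$ by $2(2y-1)$. So, summing over the steps,
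\begin{equation}\label{telescope}
2\sum(2y-1)=\|c\|_2^2-\|c^\circ\|_2^2\leq\|S\|_2^2+2\|S\|_1=O(\sigma^2).
\end{equation}
At every step $y=o(\sigma)$ and $c_1+c_2=\Theta(l)$. By~\eqref{ratio} and Lemma~\ref{twocol}, $\log(T^*/T(c))=O(1)$.
\end{proof}

Let $\rho_t$ be the density of $(R_1,\dots,R_t)$ with respect to $t$ independent random compositions of $l$ into $k$ parts.

\begin{proposition}\label{dom}
\begin{itemize}
\item[(i)] There is a constant $C$ such that $\rho_t\leq C^t$ for all $t\leq k/2$.
\item[(ii)] Fix $t$. Choose uniformly a non-negative integer matrix with prescribed line sums, having at most $k$ rows and $k'\sim k$ columns. Suppose that all column sums are $l$ and that the first $t$ row sums lie in $[l/2,2l]$. Then the law of the first $t$ rows is at most $O(1)$ times that of independent random compositions of their sums.
\end{itemize}
\end{proposition}
\begin{proof}
Write $T_j$ for the function $T$ with $j$ rows of sum $l$ and $k$ columns. Let $k/2\leq j<k$, let $c^*$ be balanced with total $(j+1)l$, and let $R$ be a random composition. By Lemma~\ref{balance},
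\[
T_{j+1}^*=M\,\E T_j(c^*-R)\gg MT_j^*.
\]
Hence $\rho_t\leq M^tT^*_{k-t}/T_k^*\leq C^t$. In (ii) the density is $T(l\one-S)/\E T(l\one-S)$, where $T$ refers to the remaining rows and $S$ is the sum of the $t$ compositions. This is $O(1)$ by Lemma~\ref{balance}.
\end{proof}

We now feed this bound back into~\eqref{ratio} to find $\rho_t$ asymptotically.

\begin{proposition}\label{gauss}
Fix $t$. If $t$ compositions of $l$ into $k$ parts have tame sum $S$, then the value of $\rho_t$ at them is
\[
(1+o(1))\exp\Bigl(\frac t2-\frac{\|S-t\lambda\one\|_2^2}{2\sigma^2}\Bigr).
\]
In particular, $\rho_t\to1$ in $L^2$ under the law of independent random compositions.
\end{proposition}
\begin{proof}
The density is proportional to $T_{k-t}(l\one-S)$. Balance the vector $l\one-S$ as in Lemma~\ref{balance}. At any step, apply Proposition~\ref{dom}(ii) to the transpose of the random matrix in~\eqref{ratio}. The two relevant columns have sums asymptotic to $l$, and bounded density with respect to independent random compositions. By Lemma~\ref{comp}(iii), with probability $1-o(1)$ we have $\max z_i=o(\sigma)$ and
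\[
\sum z_i(z_i+2)\sim2\sigma^2+4k\lambda^2+4l=6\sigma^2.
\]
The two parts of Lemma~\ref{twocol} now give $\E\eta=(1+o(1))(2y-1)/\sigma^2+o(1/l)$, uniformly over the $O(l)$ steps. By~\eqref{ratio} and~\eqref{telescope},
\[
\rho_t=(1+o(1))A\exp\bigl(-\|S-t\lambda\one\|_2^2/2\sigma^2\bigr),
\]
where $A$ does not depend on $S$. For independent random compositions, Lemma~\ref{comp}(iii) shows that $\|S-t\lambda\one\|_2^2/\sigma^2\to t$ in probability. Since $\rho_t$ is bounded and has mean $1$, we conclude that $A\to e^{t/2}$ and that $\rho_t\to1$ in $L^2$.
\end{proof}

\begin{corollary}\label{corner}
Fix $t$. Then $\Prob(X_{ij}=x_{ij}\text{ for all }i,j\leq t)=O\bigl(\prod\pi(x_{ij})\bigr)$. If every $x_{ij}$ is $O(\Lambda)$, then this probability is asymptotic to $\prod\pi(x_{ij})$.
\end{corollary}
\begin{proof}
The bound follows from Proposition~\ref{dom}(i) and Lemma~\ref{comp}(i). For the second claim, condition $t$ independent random compositions on having the given first $t$ coordinates. What remains of each is a random composition of $l-O(\Lambda)$ into $k-t$ parts. Since $\Lambda=o(\sigma)$, the sum $S$ is still tame with probability $1-o(1)$, and still $\|S-t\lambda\one\|_2^2/\sigma^2\to t$ in probability. So the conditional mean of $\rho_t$ tends to $1$. Now apply Lemma~\ref{comp}(ii).
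\end{proof}

\section{Asymptotics of vertex automorphisms}\label{asym}

By Lemma~\ref{transfer}, we must estimate $\E\tau$ and $\E\omega$. We treat the three regimes in turn.

\begin{proposition}\label{kfixed}
Let $k\geq3$ be fixed and let $l\to\infty$. Then $\E\tau=\Theta(1/M)$ and $\E\omega=O(1/M)$.
\end{proposition}
\begin{proof}
Let $V$ be the space of vectors in $\mathbb C^k$ with sum zero, so that $N-\lambda J\in V\otimes V$ for every intersection matrix $N$. Let $1\neq(\alpha,\gamma)\in K$, say with $\alpha\neq1$. As $k\geq3$, the permutation $\alpha$ is not scalar on $V$, so its eigenspaces there have dimension at most $k-2$. Decomposing the second factor into eigenlines of $\gamma$, we see that the fixed space of $(\alpha,\gamma)$ on $V\otimes V$ has dimension at most $(k-1)(k-2)$. Hence $(\alpha,\gamma)$ fixes $O(l^{(k-1)(k-2)})$ intersection matrices.

Conversely, choose integers $n_{ij}$ within $l/k^3$ of $\lambda$ for $2\leq i\leq k-1$ and $j\leq k-1$. Make the first row equal to the second, and complete the matrix using the line sums. All entries are non-negative, so there are $\gg l^{(k-1)(k-2)}$ intersection matrices whose first two rows agree. The result follows from Theorem~\ref{stanley}, since $M=\Theta(l^{k-1})$.
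\end{proof}

For fixed $l$ we use the following consequence of Theorem~\ref{bbk}. Let $Z$ be a non-negative integer matrix with total $z\geq1$, row sums $r_i$ and column sums $c_j$. Counting the possibilities for $X-Z$, and using $(kl)_z\geq(kl/e)^z$, gives
\begin{equation}\label{subgraph}
\Prob(X\geq Z)\leq(C/k)^z,\qquad\text{and}\qquad\Prob(X\geq Z)=(1+o(1))\frac{\prod(l)_{r_i}\prod(l)_{c_j}}{(kl)^z}\ \text{ for bounded }z.
\end{equation}
Here $C$ depends only on $l$, and $X\geq Z$ is meant entrywise.

\begin{proposition}\label{lfixed}
Let $l\geq3$ be fixed and let $k\to\infty$. Then $\E\tau\sim(1-1/l)^lk^2/M$ and $\E\omega=o(k^2/M)$.
\end{proposition}
\begin{proof}
We have $M\sim k^l/l!$, and all but $o(M)$ compositions $R$ have entries in $\{0,1\}$. By~\eqref{subgraph}, $\Prob(R_1=R_2=R)$ is asymptotic to $(1-1/l)^lM^{-2}$ for these, and is $O(M^{-2})$ for the others. This gives $\E\tau$.

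At most $(4k)^w/d!$ elements of $K$ move exactly $w$ vertices and have $d$ non-trivial cycles: list the moved vertices, cut the list into cycles, and forget the order of the cycles. Fix such an element. By symmetry, suppose that at most $d/2$ of its non-trivial cycles consist of rows.

If the element fixes $X$, let $Z$ be the matrix of those edges that meet a moved vertex. Suppose that $j$ of these edges also meet a fixed vertex, so that $Z$ has total $(lw+j)/2$. The matrix $Z$ is determined by the fixed neighbours of one representative of each non-trivial cycle, together with the moved neighbours of the row representatives. The first list has length at most $j/2$ and the second has length at most $ld/2$. So there are at most $C^wk^{j/2}w^{ld/2}$ choices for $Z$. By~\eqref{subgraph}, summing over $j\leq lw$, the element fixes $X$ with probability at most $C^wk^{-lw/2}w^{ld/2}$.

Since $w^d/d!\leq e^w$ and $d\leq w/2$, the expected number of elements of $K_X$ that move exactly $w$ vertices is at most
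\[
\Bigl(C\bigl(\sqrt w/k\bigr)^{(l-2)/2}\Bigr)^w.
\]
The elements with $w=2$ are the swaps. The terms with $3\leq w\leq5$ are $O(k^{-3(l-2)/2})$. As $w\leq2k$, each term is at most $(Ck^{-(l-2)/4})^w$, so the terms with $w\geq6$ also sum to $O(k^{-3(l-2)/2})$. This is $o(k^{2-l})$, as required.
\end{proof}

\begin{proposition}\label{both}
Let $k,l\to\infty$. Then $\E\tau\sim e^{-1}k^2/M$ and $\E\omega=o(k^2/M)$.
\end{proposition}
\begin{proof}
For a random composition $R$ we have $\|2R-2\lambda\one\|_2^2/\sigma^2\to4$ in probability. So Propositions~\ref{dom} and~\ref{gauss} give
\[
\Prob(R_1=R_2)=M^{-1}\,\E\rho_2(R,R)\sim e^{-1}/M.
\]

To bound $\E\omega$, it suffices by symmetry to consider elements $(\alpha,\gamma)$ for which $\alpha$ moves $w\geq2$ rows and $\gamma$ moves at most $w$ columns. There are at most $k^{3w}$ of these for each $w$. If such an element fixes $X$, then $R_{i^\alpha}$ is determined by $R_i$ for every $i$. Note that $M$ grows faster than any power of $k$.

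If $w\geq3$, then among some three or four rows, two are determined by the others. By Proposition~\ref{dom}(i), this has probability $O(M^{-2})$. There are also $\lceil w/5\rceil\leq k/4$ disjoint pairs $\{i,i^\alpha\}$, so the probability is at most $(C^2/M)^{w/5}$. Using the first bound for $w<10$ and the second for $w\geq10$, the total contribution is $O(k^{30}/M^2)=o(1/M)$.

There remain $O(k^4)$ elements conjugate to $\alpha=\gamma=(1\,2)$. This element fixes $X$ only if $R_2$ is obtained from $R_1$ by exchanging its first two entries, an event of probability $O(1/M)$. Put $l'=l-X_{11}-X_{12}$. By Proposition~\ref{dom}(i) and Lemma~\ref{comp}(i), the probability that this event occurs with $l'<l/2$ is
\[
O\bigl(M^{-1}\Prob(Y>l/4)\bigr)=O\bigl(M^{-1}(1+k/l)^{-l/4}\bigr)=o(k^{-2}/M),
\]
because $(1+k/l)^l$ is increasing in $l$. If instead $l'\geq l/2$, condition on the first two rows. The first two columns of the remaining matrix have sum $l'$ and must be equal. By Proposition~\ref{dom}(ii) applied to the transpose, this has probability $O\bigl(1/\binom{k-3+l'}{l'}\bigr)=o(k^{-2})$. These elements therefore contribute $o(k^2/M)$.
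\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvert}]
Every sequence of pairs $(k,l)$ has a subsequence on which each coordinate is constant or tends to infinity. If both are constant, we need only note that the matrix $lI$ is not rigid. Otherwise $k^2/M\to0$, and Propositions~\ref{kfixed}--\ref{both} give $\E|K_X|=1+O(k^2/M)$. All three parts now follow from those propositions and Lemma~\ref{transfer}.
\end{proof}

\section{The order of the automorphism group}\label{fluct}

Put $F=\sum_{i,j}\log X_{ij}!$. By~\eqref{aut} and the previous section, if $k,l\geq3$ and $k+l\to\infty$ then $F$ and $\log|\Aut(\Gamma)|$ are at total variation distance $o(1)$. So it suffices to study $F$.

\begin{proof}[Proof of Theorem~\ref{thmlaw}(i) and (ii)]
Let $k$ be fixed. An intersection matrix is determined by its first $k-1$ rows and columns, so a Riemann sum argument shows that $X/l$ converges in distribution to $D$. By Stirling's formula,
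\[
\log\mu(k,l)-F=-l\sum_{i,j}(X_{ij}/l)\log(X_{ij}/l)+O(\log l).
\]
This proves (i) for $k\geq3$. It also proves (i) for $k=2$, since then $|K_X|\leq4$ and all but at most one graph has exactly two matrices.

Let $l$ be fixed. By~\eqref{subgraph}, the expected number of entries greater than $2$ is $O(1/k)$. The $j$th factorial moment of the number of entries that are at least $2$ tends to $(l-1)^{2j}$: the main term comes from cells in distinct rows and columns, and the other choices contribute $O(1/k)$. The method of moments gives the Poisson limit. Together with Theorem~\ref{thmvert}, this proves (ii).
\end{proof}

From now on $k,l\to\infty$, and we use the notation of Section~\ref{rows}. Write $\tilde x=x-\lambda$, and let
\[
f(x)=\log x!-\E\log Y!-\kappa\tilde x,\qquad\text{where }\kappa=\Cov(Y,\log Y!)/v.
\]
Then $\E f(Y)=\E[Yf(Y)]=0$ and $s^2=k^2\,\E f(Y)^2$. Since $\sum\tilde X_{ij}=0$, we have
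\begin{equation}\label{Ff}
F=k^2\,\E\log Y!+\sum_{i,j}f(X_{ij}).
\end{equation}
Define $g(x)=-\E f(x+1+Y)$ for $x\geq-1$, so that $g(-1)=0$. For $x\geq0$, put
\[
G(x)=g(x)-g(x-1)=\kappa-\E\log(x+1+Y).
\]
Finally, put $d(0)=0$, and $d(x)=f(x)-f(x-1)=\log x-\kappa$ for $x\geq1$.

Conditioning on whether $Y=0$ gives $g(x-1)=-(1-p)f(x)+pg(x)$, that is,
\begin{equation}\label{stein}
f(x)=\lambda g(x)-\Lambda g(x-1)=\lambda G(x)-g(x-1).
\end{equation}
As $\Prob(1+Y+Y'=y)=y\pi(y)/\lambda$, we have $\E g(Y)=-\E[Yf(Y)]/\lambda=0$. Using~\eqref{stein} and $\lambda\pi(x)=\Lambda\pi(x+1)$, we deduce that
\begin{equation}\label{means}
\E g(Y-1)=\E G(Y)=0,\qquad\E f(Y)^2=-\Lambda\,\E[g(Y-1)d(Y)].
\end{equation}
In particular $\kappa=\E\log(1+Y+Y')$.

We need moment bounds that are uniform in $\lambda$. Let $\xi(x)=1+x/\Lambda+|\log((x+1)/\Lambda)|$. For fixed $j$, every fixed moment of $\xi(Y+j)$ is $O(1)$. Let $\C_j$ be the class of functions $\psi$ on $\{0,1,2,\dots\}$, depending on $k$ and $l$, for which there is a constant $C$ with
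\[
|\psi(x)|\leq Cp^{\max(j-x,0)}\xi(x)^C\quad\text{for all }x.
\]
A product of members of $\C_i$ and $\C_j$ lies in $\C_{\max(i,j)}$. If $\psi\in\C_j$ then $\E|\psi(Y)|=O(p^j)$. Moreover the event $Y>h\Lambda$ contributes $O(p^j/h)$ to this mean, since $\xi(Y)>h$ there. So Corollary~\ref{corner} shows that for boundedly many distinct entries $X^{(i)}$ of $X$, and for $\psi_i\in\C_{j_i}$,
\begin{equation}\label{factor}
\E\prod_i\psi_i(X^{(i)})=\prod_i\E\psi_i(Y)+o\bigl(p^{\sum j_i}\bigr).
\end{equation}
Splitting a row into halves and applying Lemma~\ref{comp}(i), we also get, for $\psi\in\C_j$,
\begin{equation}\label{rowsum}
\Bigl\|\sum_{i=1}^k\psi(R(i))-k\,\E\psi(Y)\Bigr\|_{L^2}=O\bigl(\sqrt{kp^j}\bigr).
\end{equation}
Here $R$ may be a random composition or, by Proposition~\ref{dom}(i), a row or column of $X$.

\begin{lemma}\label{classes}
The functions $(x+1)/\Lambda$, $d(x)$ and $d(x+1)$ lie in $\C_0$. The functions $x/\Lambda$, $\tilde x/\Lambda$ and $G(x)$ lie in $\C_1$. The functions $g(x-1)/\Lambda$ and $f(x)/\Lambda$ lie in $\C_2$. Moreover $s=\Theta(l)$.
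\end{lemma}
\begin{proof}
Both $\E\log(1+Y)$ and $\kappa$ equal $\log\Lambda+O(1)$, and both are $O(p)$ when $\lambda\leq1$. With Jensen's inequality, this gives $G(x)=O(1+x/\Lambda)$ and $G(0)=O(p)$. The memberships now follow from $g(x-1)=\sum_{0\leq y<x}G(y)$ and~\eqref{stein}. In particular $s^2=O(k^2p^2\Lambda^2)=O(l^2)$.

For the lower bound, let $h=\lceil\lambda\rceil$. For $0\leq x<h$ we have
\[
f(x+2h)-2f(x+h)+f(x)=\sum_{i=1}^h\log\frac{x+h+i}{x+i}\geq h\log\tfrac32.
\]
So $|f|\gg h$ at $h$ or more of the integers in $[0,3h)$. Each of these has probability $\gg1/h$ if $\lambda\geq1$, and $\gg\lambda^2$ if $\lambda<1$. Hence $\E f(Y)^2\gg\lambda^2$.
\end{proof}

We now introduce the switching. For $i\neq i'$ and $j\neq j'$, let $\Delta$ be the matrix with entries $1$ in positions $(i,j)$ and $(i',j')$, entries $-1$ in positions $(i,j')$ and $(i',j)$, and zeros elsewhere. Put
\[
A^+=g(X_{ij})X_{ij'}X_{i'j}(X_{i'j'}+1),\qquad A^-=g(X_{ij}-1)(X_{ij'}+1)(X_{i'j}+1)X_{i'j'}.
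\]
Adding $\Delta$ is a bijection from the intersection matrices with $X_{ij'},X_{i'j}\geq1$ to those with $X_{ij},X_{i'j'}\geq1$, and it carries $A^+$ to $A^-$. So $\E[A^+\Phi(X)]=\E[A^-\Phi(X-\Delta)]$ for any function $\Phi$. Write $\sum^*$ for summation over all such $i,i',j,j'$, and put $\Sigma=\sum^*(A^+-A^-)$. Then
\begin{equation}\label{switch}
\E[\Sigma\,\Phi(X)]=\E\sum\nolimits^*A^-\bigl(\Phi(X-\Delta)-\Phi(X)\bigr).
\end{equation}
When $A^-\neq0$, subtracting $\Delta$ changes $F$ by
\[
\delta=d(X_{ij'}+1)+d(X_{i'j}+1)-d(X_{ij})-d(X_{i'j'}).
\]
The next two lemmas evaluate the two sides of~\eqref{switch}.

\begin{lemma}\label{left}
We have $\E\bigl|\Sigma/(k^2v)-(F-m)\bigr|=o(l)$.
\end{lemma}
\begin{proof}
Define
\[
Q_i=\sum_j\tilde X_{ij}^2,\qquad Q_j'=\sum_i\tilde X_{ij}^2,\qquad P_{ij}=\sum_{i'\neq i,\ j'\neq j}\tilde X_{ij'}\tilde X_{i'j'}\tilde X_{i'j}.
\]
Fix $i$ and $j$, and write $x=X_{ij}$. The line sums give $XX^\top X=k^2\lambda^3J+\tilde X\tilde X^\top\tilde X$. Removing the terms with $i'=i$ or $j'=j$, we obtain
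\[
\sum_{i'\neq i,\ j'\neq j}X_{ij'}X_{i'j'}X_{i'j}=k^2\lambda^3+P_{ij}-\lambda(Q_i+Q_j')-2k\lambda^2x+x^3-\tilde x^3.
\]
The sum of $A^+$ over $i',j'$ is $g(x)W^+$, where $W^+$ is this quantity plus $(l-x)^2$. The sum of $A^-$ is $g(x-1)W^-$, where $W^-$ is the same quantity plus
\[
\sum_{j'\neq j}X_{ij'}(l-X_{ij'})+\sum_{i'\neq i}X_{i'j}(l-X_{i'j})+(k-2)l+x.
\]
Simplifying,
\begin{align*}
W^+&=k^2\lambda v+P_{ij}-\lambda(Q_i+Q_j')-2kvx+x^3-\tilde x^3+x^2,\\
W^--W^+&=k^2v-(Q_i+Q_j')-2kv+x^2+x.
\end{align*}
Now $g(x)W^+-g(x-1)W^-=G(x)W^+-g(x-1)(W^--W^+)$. So by~\eqref{stein},
\begin{equation}\label{expand}
\Sigma=\sum_{i,j}\Bigl((k^2v-Q_i-Q_j')f(X_{ij})-2kv\,\psi_1(X_{ij})+\psi_2(X_{ij})+G(X_{ij})P_{ij}\Bigr),
\end{equation}
where $\psi_1(x)=xG(x)-g(x-1)$ and $\psi_2(x)=G(x)(x^3-\tilde x^3+x^2)-g(x-1)x(x+1)$.

We divide~\eqref{expand} by $k^2v$ and estimate its terms in $L^1$. By~\eqref{rowsum}, $Q_i$ has $L^2$ norm $O(kv)$ and $\sum_jf(X_{ij})$ has $L^2$ norm $O(l/\sqrt k)$. So the terms involving $Q_i$ contribute $O(l/\sqrt k)$, as do those involving $Q_j'$. Since $\psi_2/\Lambda^3\in\C_1$, the terms involving $\psi_2$ contribute $O(p\Lambda^3/v)=O(\Lambda)=o(l)$. Since $\psi_1/\Lambda\in\C_1$, the terms involving $\psi_1$ contribute $-2k\,\E\psi_1(Y)$ with an error of $O(\sigma)=o(l)$, by~\eqref{rowsum}. By~\eqref{means},
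\[
\E\psi_1(Y)=\E[YG(Y)]=-\Cov\bigl(Y,\log(1+Y+Y')\bigr).
\]
In view of~\eqref{Ff} and the definition of $m$, it remains to prove that $\E|\sum G(X_{ij})P_{ij}|=o(k^2vl)$.

This last sum is $\sum_{i\neq i'}h(R_i,R_{i'})$, where
\[
h(R,R')=\sum_{j\neq j'}G(R(j))\tilde R'(j)\cdot\tilde R(j')\tilde R'(j').
\]
Let $R$ and $R'$ be independent random compositions. Up to a bounded factor, $h$ is the average of its restrictions to sets of $\lceil k/2\rceil$ columns. To bound the second moment of such a restriction we may, by Lemma~\ref{comp}(i), replace the coordinates by independent copies of $Y$. Terms with different sets $\{j,j'\}$ are then orthogonal, and each has second moment $O(pv^3)$. Hence $\|h\|_{L^2}=O(k\sqrt{pv^3})=O(vl)$.

Two distinct coordinates of $R'$ have covariance $-\Var(R'(1))/(k-1)=O(v/k)$, and $\sum_{j'\neq j}\tilde R(j')=-\tilde R(j)$. So $\E[h\mid R]$ equals $O(v/k)$ times $\sum_jG(R(j))\tilde R(j)$, and has $L^2$ norm $O(vl/k)$ by~\eqref{rowsum}.

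Fix $t$. We use the exchangeability of the rows of $X$, then the Cauchy--Schwarz inequality and Proposition~\ref{gauss}, to get
\[
\frac1{k(k-1)}\E\Bigl|\sum_{i\neq i'}h(R_i,R_{i'})\Bigr|\leq\E\Bigl|\frac1t\sum_{i=2}^{t+1}h(R_1,R_i)\Bigr|\leq(1+o(1))\,Cvl\bigl(t^{-1/2}+k^{-1}\bigr),
\]
where $C$ does not depend on $t$. Since $t$ is arbitrary, the proof is complete.
\end{proof}

\begin{lemma}\label{right}
We have $\E\bigl|\sum^*A^-\delta-k^2vs^2\bigr|=o(k^2vl^2)$ and $\E\sum^*|A^-|\delta^2=O(k^2vl^2)$.
\end{lemma}
\begin{proof}
Note that $k^2vl^2=k^4p^3\Lambda^4$. By Lemma~\ref{classes}, $\Lambda^{-4}\sum^*A^-\delta$ is a sum of four expressions of the form
\[
U=\sum\nolimits^*\psi_1(X_{ij})\psi_2(X_{ij'})\psi_3(X_{i'j})\psi_4(X_{i'j'}),\qquad\psi_1\in\C_2,\quad\psi_2,\psi_3\in\C_0,\quad\psi_4\in\C_1.
\]
Also $\Lambda^{-4}\sum^*|A^-|\delta^2$ is bounded by a sum of four such expressions. Let $u=\prod\E\psi_i(Y)=O(p^3)$. By~\eqref{factor}, $\E U=k^4(u+o(p^3))$, which proves the second claim.

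In $\E U^2$, the pairs of terms with no common cell contribute $k^8(u^2+o(p^6))$. There are $O(k^6)$ pairs with one common cell, each contributing $O(p^4)$. There are $O(k^5)$ other pairs, each contributing $O(p^3)$. Since $kp\to\infty$, it follows that $U=k^4u+o(k^4p^3)$ in $L^2$.

For three of the four expressions, $u$ has the factor $\E g(Y-1)=0$. For the fourth,~\eqref{means} gives
\[
\Lambda^4u=-\E[g(Y-1)d(Y)]\,\Lambda^2\lambda=v\,\E f(Y)^2=vs^2/k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlaw}(iii)]
By Lemma~\ref{classes}, $s=\Theta(l)$. Put $W=(F-m)/s$, and let $\phi$ be a bounded function with bounded first and second derivatives. Apply~\eqref{switch} to $\Phi(X)=\phi(W)$, and divide by $k^2vs$. By Lemma~\ref{left}, the left-hand side becomes $\E[W\phi(W)]+o(1)$. By Taylor's theorem and Lemma~\ref{right}, the right-hand side becomes
\[
\frac{\E\bigl[\phi'(W)\sum^*A^-\delta\bigr]}{k^2vs^2}+O\Bigl(\frac{\E\sum^*|A^-|\delta^2}{k^2vs^3}\Bigr)=\E\phi'(W)+o(1).
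\]
Thus $\E[\phi'(W)-W\phi(W)]\to0$ for every such $\phi$. For a smooth compactly supported function $h$ and a standard normal variable $Z$, Stein's equation $\phi'(w)-w\phi(w)=h(w)-\E h(Z)$ has a solution of this kind~\cite[Lemma 2.4]{CGS}. Hence $\E h(W)\to\E h(Z)$, and $W$ converges in distribution to $Z$.
\end{proof}

\begin{remark}\label{ltwo}
For completeness we record what happens when $l=2$ and $k\to\infty$. This is a question about random integer partitions in the style of Erd\H{o}s and Tur\'an~\cite{ET}, and we claim no novelty for it. The graphs correspond to the partitions of $k$. If there are $n_i$ parts equal to $i$, then $|\Aut(\Gamma)|=\prod(2i)^{n_i}n_i!$ by~\cite[Proposition 3.1]{CVR}. By~\cite{EL}, $\sum n_i\sim\frac{\sqrt6}{2\pi}\sqrt k\log k$ in probability. The probability that $in_i\geq x$ is at most the ratio of the numbers of partitions of $k-x$ and of $k$. So the Hardy--Ramanujan formula shows that asymptotically almost surely $in_i=O(\sqrt k\log k)$ for all $i$. The indices with $in_i\leq\sqrt k/\log k$ contribute only $O(\sqrt k)$ to $\sum n_i$. For every other index, the corresponding factor has logarithm $(\frac12+o(1))n_i\log k$. Hence $\log|\Aut(\Gamma)|\sim\frac{\sqrt6}{4\pi}\sqrt k\log^2k$ in probability.
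\end{remark}

\end{document}
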